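\documentclass[notitlepage,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xm}{x_{\max}}

\begin{document}

\title{Thermodynamically consistent uncertainties and the exact range\\ of the perturbative-QCD likelihood for the neutron-star equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The likelihood that perturbative Quantum Chromodynamics (QCD) assigns to a neutron-star equation of state depends on how the truncation errors of the pressure and the density are correlated. So far these correlations have been neglected or modeled. We determine what follows without such a model. If the pressure posterior is taken literally at every chemical potential, thermodynamics fixes the conditional mean of the density and selects a unique ensemble of least density uncertainty, whose likelihood we give in closed form. If the error estimates are read only as bounds on tail probabilities, we obtain upper and lower limits on the likelihood that hold for all correlations. We prove that both limits are optimal whenever the absolute pressure errors do not decrease with the chemical potential. We evaluate these results for the complete four-loop pressure.
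\end{abstract}

\maketitle

\section{Introduction}

The equation of state (EoS) of cold, dense matter links the observable properties of neutron stars (NSs) to the phase structure of Quantum Chromodynamics (QCD). Perturbative QCD (pQCD) gives access to it only at densities far above those of NS cores. These calculations nevertheless restrict the EoS inside the stars, because the two regimes must be joined by a stable, causal, and thermodynamically consistent (SCC) curve~\cite{KK}. The probability that such a curve exists is now widely used as a likelihood in EoS inference~\cite{GKK,KSGKMT,Koehn}. Stronger constraints follow if one also adopts a prior for the intermediate densities~\cite{KSGKMT,bridge}, which we do not do here.

This likelihood requires a statistical description of the missing-higher-order (MHO) terms. Gorda, Komoltsev, Kurkela, and Mazeliauskas~\cite{GKKM} supplied one using Bayesian models from collider physics~\cite{CH,Bonvini,Duhr}. Working at next-to-next-to-leading order (N$^2$LO), they compared several treatments of the renormalization scale and of the matching chemical potential, and found similar results for all of them. Their models describe one quantity at one chemical potential, whereas the likelihood needs the joint distribution of pressure and density. They therefore set the MHO error of the density to zero and left the joint distribution open.

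The pressure has since been completed at N$^3$LO~\cite{GPSS,ADK,N3LO,long}. The new term is sizable, so the treatment of the errors remains important. The sensitivity of NS inference to the four-loop constant was studied in Ref.~\cite{Tang}. The most recent uncertainty analysis~\cite{N3LO} infers the first omitted term at a reference chemical potential of 3~GeV and holds its coefficient fixed elsewhere. Gaussian processes have also been used to correlate truncation errors~\cite{Drischler,Semposki}. Each of these constructions is thermodynamically consistent, and each commits to one correlation model. Comparing a few models cannot show how much the likelihood could change under another.

In this work we treat all correlation models at once. We first show how much of the joint distribution is already fixed by the single-variable posteriors. This gives an ensemble that reproduces the pressure posterior at every chemical potential, with no reference point or kernel. We then determine the exact range of the likelihood when only the error bands are trusted. This replaces the case-by-case test of Ref.~\cite{GKKM} by optimal bounds.

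We borrow two ideas from probability theory. One is the continuity equation and its quantile solution, familiar from optimal transport~\cite{AGS}. The other is the optimization of a probability over all distributions compatible with given information~\cite{OUQ}. For a sum of two variables this problem was solved by Makarov and R\"uschendorf~\cite{Makarov,Ruschendorf} (see also Refs.~\cite{WD,ZR,Harrison}), and at a single chemical potential our limits are bounds of their type. The additional problem solved here involves a continuum of error bars, all of which must be respected by one ensemble of causal EoSs. The next section states the results and describes where they are derived.

\section{Overview of the setup}
\label{sec:setup}

Let $\mu$ be the baryon chemical potential and $n=dp/d\mu$ the baryon density. We use the variables
\begin{equation}
x=\mu^2,\qquad s=\frac{dp}{dx}=\frac{n}{2\mu}.
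\end{equation}
The pQCD input is used on an interval $I=[x_H,\xm]$, with $x_H=\mu_H^2$. An \emph{ensemble} is a random function $P(x)$ describing the pressure on $I$. A low-density point $(\epsilon_L,p_L,n_L)$ has $\mu_L=(\epsilon_L+p_L)/n_L$. We assume that $s_L>0$ and $\Delta\equiv x_H-x_L>0$.

The point has an SCC connection to $P$ at $x_H$ if and only if~\cite{KK}
\begin{equation}
p_L+s_L\Delta\;\le\;P(x_H)\;\le\;p_L+P'(x_H)\,\Delta .
\label{eq:cond}
\end{equation}
Our object is the QCD likelihood\footnote{Reference~\cite{GKKM} also divides by the area of the allowed $\epsilon_L$--$p_L$ region. In that work, at given $n_L$, this factor depends only on $\mu_H$ and the renormalization scale, so it can be absorbed into the weights of Sec.~\ref{sec:marg}.}
\begin{equation}
L=\Pr[\text{Eq.~\eqref{eq:cond} holds}].
\end{equation}
The error estimates can be imposed on the ensemble in two ways.

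In a \textbf{calibrated ensemble}, $P(x)$ has a prescribed posterior distribution at every $x\in I$. Let $Q(x,u)$, with $0<u<1$, be its quantile function. It may already include a marginalization over the renormalization scale. We assume that $Q$ is continuously differentiable, that $\partial_uQ>0$, and that $\int_0^1\sup_x|\partial_xQ|\,du<\infty$. We also assume that the realizations have right derivatives $P'$ and are Lipschitz, with a Lipschitz constant of finite mean.

The simplest example is the \emph{quantile ensemble} $P(x)=Q(x,U)$, with a single uniform random number $U$. Its likelihood is
\begin{equation}
L_Q=\int_0^1\!du\;\mathbf 1\big[\,p_L+s_L\Delta\le Q(x_H,u)\le p_L+\Delta\,\partial_xQ(x_H,u)\,\big].
\label{eq:LQ}
\end{equation}

\medskip
\noindent\textbf{Result 1.} \emph{Every calibrated ensemble has the following properties for $x_H\le x<\xm$.}

\emph{(a) The conditional mean of the slope, and hence of the density, is}
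\begin{equation}
\E\big[P'(x)\,\big|\,P(x)=Q(x,u)\big]=\partial_xQ(x,u).
\label{eq:mean}
\end{equation}

\emph{(b) The mean squared deviation $\tau^2(x)$ of $P'(x)$ from this conditional mean is fixed by $Q$ and by the distribution of $P'(x)$ alone, through Eq.~\eqref{eq:tau}. It vanishes identically if and only if the ensemble is the quantile ensemble.}

\emph{(c) Let $h(u)=[Q(x_H,u)-p_L]/\Delta-\partial_xQ(x_H,u)$. If the probability density of $h(U)$ is at most $\varrho$, then}
\begin{equation}
|L-L_Q|\le\Big[\tfrac34\,\varrho^2\,\tau^2(x_H)\Big]^{1/3}.
\label{eq:stab}
\end{equation}
\medskip

Result 1 relies on the derivative of the posterior with respect to $\mu$. One may be willing to trust the credible bands without trusting this derivative. We then fix a convex, continuously differentiable central EoS $m(x)$ with $m'>0$. An \textbf{admissible ensemble} consists of SCC curves and obeys
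\begin{equation}
\Pr\big[\pm\big(P(x)-m(x)\big)>d\big]\le T_p^\pm(x,d),\qquad
\Pr\big[\pm\big(P'(x)-m'(x)\big)>d\big]\le T_s^\pm(x,d)
\label{eq:adm}
\end{equation}
for all $x\in I$ and $d\ge0$. The four tail functions take values in $[0,1]$ and are continuous and nonincreasing in $d\ge0$. We set them to 1 for $d<0$. Nothing is assumed about correlations.

To state the upper limit, let $\lambda_s(x)=p_L+s\,(x-x_L)$ be the line of slope $s$ through the low-density point, and let $D_s=\lambda_s-m$. Define
\begin{align}
K_-(y,s)&=\begin{cases}
0, & s<s_L,\\
T_p^-\big(y,-D_s(y)\big), & s\ge s_L\text{ and }D_s(y)<0,\\
1, & \text{otherwise},
\end{cases}\\
K_+(z,s)&=\min\Big\{T_p^+\big(z,D_s(z)\big),\;T_s^+\big(z,s-m'(z)\big)\Big\},\\
L_+&=\inf_{s\in\mathbb R}\;\inf_{x_H\le y\le z\le\xm}\big[K_-(y,s)+K_+(z,s)\big].
\label{eq:Lplus}
\end{align}
For the lower limit we need the margins by which the central EoS satisfies Eq.~\eqref{eq:cond},
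\begin{equation}
\gamma_1=m(x_H)-p_L-s_L\Delta,\qquad \gamma_2=p_L+m'(x_H)\Delta-m(x_H).
\end{equation}
We set $L_-=0$ if either margin is negative. Otherwise, with $[\,\cdot\,]_+$ the positive part,
\begin{equation}
L_-=\big[1-T_p^-(x_H,\gamma_1)-B(\gamma_2)\big]_+,\qquad
B(\gamma)=\min_{0\le d\le\gamma}\Big[T_p^+(x_H,d)+T_s^-\Big(x_H,\frac{\gamma-d}{\Delta}\Big)\Big].
\label{eq:Lminus}
\end{equation}

\medskip
\noindent\textbf{Result 2.} \emph{(a) Every admissible ensemble satisfies}
\begin{equation}
L_-\le L\le L_+ .
\label{eq:range}
\end{equation}

\emph{(b) Suppose that the absolute pressure errors do not shrink with the chemical potential, that is,}
\begin{equation}
T_p^\pm(x,d)\ \text{is nondecreasing in }x\text{ for every }d.
\label{eq:grow}
\end{equation}
\emph{Then both limits are optimal at every low-density point. The infimum of $L$ is $L_-$, its maximum is $L_+$, and every value in between occurs.}

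\emph{(c) If no error estimate for the density is supplied ($T_s^\pm\equiv1$), then $L_+$ is attained even without Eq.~\eqref{eq:grow}.}
\medskip

Section~\ref{sec:pqcd} collects the perturbative input. In Sec.~\ref{sec:mho} we obtain explicit error estimates and prove Result 1. In Sec.~\ref{sec:prop} we prove Result 2, include the scale marginalization, and evaluate the likelihoods at N$^3$LO.

\section{pQCD at high densities}
\label{sec:pqcd}

We consider unpaired matter with three massless quark flavors. The free pressure is $p_{\rm free}=\kappa x^2$, with $\kappa=1/(108\pi^2)=0.12210~{\rm GeV^{-3}\,fm^{-3}}$. The renormalization scale is $\bar\Lambda=2X\mu/3$, and we write $a=\alpha_s(\bar\Lambda)/\pi$ and $\ell=\ln(3a)$. At N$^3$LO the pressure is $m=p_{\rm free}f$, where $f=1+\delta_1+\delta_2+\delta_3$ and~\cite{ADK}
\begin{align}
\delta_1&=-2a,\qquad \delta_2=-a^2\,(15.006+3\ell+9\ln X),\nonumber\\
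\delta_3&=-a^3\Big(198.94+59.400\,\ell-\tfrac{33}{4}\ell^2+164.556\ln X+\tfrac{81}{2}\ln^2X+27\,\ell\ln X\Big).
\end{align}
As in Ref.~\cite{N3LO}, we take $\alpha_s(2~{\rm GeV})=0.2994$ and three-loop running,
\begin{equation}
b\equiv-\frac{d\ln a}{d\ln\bar\Lambda}=\tfrac92\,a+8a^2+20.12\,a^3 .
\end{equation}
Differentiating at fixed $X$ gives $m'=2\kappa x\,[\,f-\tfrac b4\,a\,\partial_af\,]$. Table~\ref{tab:input} lists the values at $\mu_H=2.6$~GeV. All numbers in this paper were evaluated by hand from the displayed formulas and may be off by one unit in the last digit.

For the examples we let $I$ cover $2.6\le\mu/{\rm GeV}\le3$. With dots denoting $d/d\ln x$, one has $m''=\kappa\,(2f+3\dot f+\ddot f)$. For $X=1$ and $X=2$ we have $f>0.54$, $\dot f>0$, and $|\ddot f|<0.31$ on this interval, so the central EoS is convex.

\begin{table}[h]
\caption{The N$^3$LO input at $\mu_H=2.6$~GeV, where $p_{\rm free}=5.580~{\rm GeV/fm^3}$. The units of $m$ and $m'$ are ${\rm GeV/fm^3}$ and ${\rm GeV^{-1}fm^{-3}}$. The last two columns are defined in Sec.~\ref{sec:fixed}.}
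\label{tab:input}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$X$ & $a$ & $b$ & $\delta_1$ & $\delta_2$ & $\delta_3$ & $m$ & $m'$ & $q_*$ & $Z$\\ \hline
$1/2$ & 0.1786 & 1.17 & $-0.357$ & $-0.220$ & $-0.432$ & $-0.05$ & 1.19 & 0.756 & 0.28\\
$1$ & 0.10301 & 0.570 & $-0.2060$ & $-0.1219$ & $-0.1288$ & 3.032 & 1.122 & 0.5050 & 4.61\\
$2$ & 0.07454 & 0.388 & $-0.1491$ & $-0.0931$ & $-0.0816$ & 3.774 & 1.219 & 0.4337 & 11.55
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Estimating the MHO uncertainties of pressure and density}
\label{sec:mho}

\subsection{Pressure distribution at fixed scale}
\label{sec:fixed}

Results 1 and 2 do not depend on how the error estimates are produced. For the examples we use the geometric model of Ref.~\cite{Bonvini}, with the priors of Ref.~\cite{GKKM}, because its integrals are elementary. In this model the terms $\delta_j$, with $\delta_0=1$, are independent and uniform on $[-cq^j,cq^j]$. The priors are $2(1-q)$ for $0<q<1$ and $0.1\,c^{-1.1}$ for $c\ge1$. As in Refs.~\cite{GKKM,N3LO}, the MHO error is identified with the first omitted term, here $\delta_4$.

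Let $q_*=|\delta_3|^{1/3}$. Every row of Table~\ref{tab:input} has $q_*<1$ and $|\delta_j|\le q_*^j$. In this case the evidence is, up to a constant factor,
\begin{equation}
Z=0.33699\,q_*^{-5}-0.37048\,q_*^{-4}+0.05 .
\label{eq:Z}
\end{equation}
The posterior of $\delta_4$ is symmetric. With $\hat r=r/q_*^4$, its tail $T(r)=\Pr[\delta_4>r]$ is given by
\begin{equation}
2Z\,T(r)=\begin{cases}
\begin{aligned}
&Z-\big(0.21693\,q_*^{-5}-0.21062\,q_*^{-4}\big)\hat r-0.01117\,r\\
&\quad+0.00782\,q_*^{-5}\hat r^{7.3}-0.00546\,q_*^{-4}\hat r^{8.3},
\end{aligned} & 0\le r\le q_*^4,\\[4mm]
0.12788\,r^{-5/4}-0.16532\,r^{-1}+0.05-0.01117\,r, & q_*^4\le r\le1 .
\end{cases}
\label{eq:T}
\end{equation}
Both formulas are derived in the Appendix. They depend on $\mu$ and $X$ only through $q_*$.

\subsection{Joint distribution of pressure and density}
\label{sec:joint}

We now prove Result 1. Let $F(x,\cdot)$ be the distribution function of $P(x)$. For every $x$, the variable $U_x=F(x,P(x))$ is uniform on $(0,1)$. Write $v=\partial_xQ(x,U_x)$ and $\xi=P'(x)-v$.

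\emph{(a)} Take a continuous function $\psi$ with compact support in $(0,1)$, and let $\phi(u)=\int_0^u\psi$. By the inverse function theorem, $\phi(F(x,p))$ has bounded continuous derivatives. On the support of these derivatives, $\partial_pF=1/\partial_uQ$ and $\partial_xF=-\partial_xQ/\partial_uQ$.

The expectation $\E\,\phi(U_x)$ does not depend on $x$. The Lipschitz assumption allows us to take its right derivative by dominated convergence, which gives
\begin{equation}
0=\E\Big[\frac{\psi(U_x)}{\partial_uQ(x,U_x)}\;\xi\Big].
\end{equation}
Since $\psi$ is arbitrary, $\E[\xi\,|\,U_x]=0$. This is Eq.~\eqref{eq:mean}.

\emph{(b)} For any real numbers $P'$ and $v$,
\begin{equation}
\int_{-\infty}^{\infty}\!dk\,\Big\{[P'-k]_+-[v-k]_+-\mathbf 1[v>k]\,(P'-v)\Big\}=\tfrac12(P'-v)^2 ,
\end{equation}
because the integrand equals $|P'-k|$ for $k$ between $v$ and $P'$, and vanishes elsewhere. The last term in braces has zero mean by (a). Since the integrand is nonnegative, we may exchange the integral and the expectation:
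\begin{equation}
\tau^2(x)=\E\,\xi^2=2\int_{-\infty}^{\infty}\!dk\,\Big\{\E\,[P'(x)-k]_+-\int_0^1\!du\,[\partial_xQ(x,u)-k]_+\Big\}.
\label{eq:tau}
\end{equation}
No joint distribution appears on the right. When the variances are finite, this reads $\tau^2={\rm Var}\,P'-{\rm Var}\,v$. The quantile ensemble, for which $\tau=0$, therefore has the least density variance among calibrated ensembles.

Conversely, suppose that $\tau$ vanishes identically. By Fubini's theorem, almost every realization has $\xi=0$ for almost all $x$. The Lipschitz function $x\mapsto\phi(U_x)$ then has zero derivative almost everywhere and is constant. Applying this to a countable family of functions $\phi$ that separates points shows that $U_x$ is constant. Hence $P(x)=Q(x,U)$.

\emph{(c)} Work at $x=x_H$. The first inequality in Eq.~\eqref{eq:cond} involves only $U=U_{x_H}$. The second reads $\xi\ge h(U)$, and reduces to $0\ge h(U)$ in the quantile ensemble. Therefore
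\begin{equation}
L-L_Q\le\Pr[\,\xi\ge h>0\,],\qquad L_Q-L\le\Pr[\,\xi<h\le0\,].
\end{equation}
As in the proof of Cantelli's inequality, we use that for $h>0$ and any $\theta>0$,
\begin{equation}
\mathbf 1[\xi\ge h]\le\big([1-h/\theta]_++\xi/\theta\big)^2 .
\end{equation}
The cross term has zero conditional mean by (a), so
\begin{equation}
L-L_Q\le\varrho\int_0^\theta\!dh\,(1-h/\theta)^2+\frac{\tau^2}{\theta^2}=\frac{\varrho\,\theta}{3}+\frac{\tau^2}{\theta^2}.
\end{equation}
The infimum, at $\theta^3=6\tau^2/\varrho$, is $(3\varrho^2\tau^2/4)^{1/3}$. Reversing the signs of $\xi$ and $h$ gives the same bound for $L_Q-L$. This completes the proof of Result 1.

Equation~\eqref{eq:mean} also tests the approximation of Ref.~\cite{GKKM}. If the density is known exactly, or is merely independent of the pressure, then $\partial_xQ$ cannot depend on $u$. All credible intervals of the pressure must then have a width independent of $\mu$. Since the pQCD intervals do not have this property, no ensemble realizes that approximation across a range of chemical potentials.

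\subsection{Incorporating the running coupling}
\label{sec:running}

To stay close to Ref.~\cite{N3LO}, our examples extend the error bands away from one chemical potential by holding the omitted coefficient fixed. We choose that point to be $\mu_H$, so that
\begin{equation}
P(x)=m(x)+\delta_4\,\omega(x),\qquad \omega(x)=\kappa x^2\,\big[a(x)/a(x_H)\big]^4 ,
\label{eq:frozen}
\end{equation}
with $\delta_4$ distributed according to Eq.~\eqref{eq:T}. From $d\ln a/d\ln x=-b/2$ and $db/d\ln a\ge b$ we find
\begin{equation}
\frac{x\,\omega'}{\omega}=2(1-b),\qquad
\frac{x^2\omega''}{\omega}=(2-2b)(1-2b)+b\,\frac{db}{d\ln a}\ge2-6b+5b^2>0 .
\label{eq:omega}
\end{equation}
Thus $\omega$ is convex, and it is increasing when $b<1$, or $\alpha_s\lesssim0.5$. In that case the tail functions of Eq.~\eqref{eq:frozen} are
\begin{equation}
T_p^\pm(x,d)=T\big(d/\omega(x)\big),\qquad T_s^\pm(x,d)=T\big(d/\omega'(x)\big)\qquad(d\ge0),
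\label{eq:tails}
\end{equation}
and they satisfy Eq.~\eqref{eq:grow}. The relative error of the pressure falls with $\mu$, but its absolute error grows.

\section{Propagating the uncertainties to low densities}
\label{sec:prop}

\subsection{Bounds valid for all correlations}

The sound speed obeys $c_s^{-2}=d\ln n/d\ln\mu=1+2xP''/P'$. An SCC curve is therefore the integral of a positive, nondecreasing slope $P'$. Straight segments have $c_s=1$, and kinks are first-order transitions. At a transition, $P'$ may take any value in the coexistence range. We also allow a transition at $x_H$, so that $P'(x_H)\le P'(x_H^+)$.

Introduce the secant slope
\begin{equation}
S(x)=\frac{P(x)-p_L}{x-x_L}.
\end{equation}
Equation~\eqref{eq:cond} states that $s_L\le S(x_H)\le P'(x_H)$. Call this event $\mathcal C$. On $\mathcal C$, attaching the chord from $(x_L,p_L)$ to $P$ gives a convex function, and $S(x)$ is its mean slope on $[x_L,x]$. Hence
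\begin{equation}
s_L\le S(y)\le S(z)\le P'(z)\qquad\text{on }\mathcal C,\text{ for all }y\le z\text{ in }I.
\label{eq:chain}
\end{equation}

Fix $s$ and $y\le z$, and split $\mathcal C$ according to whether $S(y)\le s$. The part with $S(y)\le s$ is empty if $s<s_L$, and in any case it requires $P(y)-m(y)\le D_s(y)$. By Eq.~\eqref{eq:adm} and the continuity of the tails, its probability is at most $K_-(y,s)$. On the other part, Eq.~\eqref{eq:chain} gives both $P(z)-m(z)>D_s(z)$ and $P'(z)>s$, so its probability is at most $K_+(z,s)$. Taking the infimum gives $L\le L_+$.

For the lower bound we may assume that $\gamma_1,\gamma_2\ge0$. The first inequality in Eq.~\eqref{eq:cond} fails when $m(x_H)-P(x_H)>\gamma_1$, which has probability at most $T_p^-(x_H,\gamma_1)$. The second fails when
\begin{equation}
\big[P(x_H)-m(x_H)\big]+\Delta\,\big[m'(x_H)-P'(x_H)\big]>\gamma_2 .
\label{eq:fail}
\end{equation}
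For any $d\in[0,\gamma_2]$, this requires the first term to exceed $d$ or the second to exceed $\gamma_2-d$. Its probability is thus at most $B(\gamma_2)$. This proves Result 2(a). Convexity was not used for the lower bound, nor for the upper bound with $y=z=x_H$.

\subsection{Ensembles that reach the bounds}

In each construction below we place part of the probability on a family of SCC curves, and the rest on $m$. The curve $m$ contributes to none of the probabilities in Eq.~\eqref{eq:adm}.

\textbf{Upper limit.} Assume Eq.~\eqref{eq:grow}, and let $L'$ be the infimum in Eq.~\eqref{eq:Lplus} restricted to $y=x_H$. Then $L'\ge L_+$, and choosing $s<s_L$ shows that $L'\le1$. The function $K_-(x_H,s)$ is nondecreasing and right-continuous in $s$, and rises from 0 to 1. There is therefore a measure $\rho$ of total mass $L'$ on slopes $\sigma\ge s_L$ with
\begin{equation}
\rho(\sigma\le s)=\min\{L',K_-(x_H,s)\}.
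\label{eq:rho}
\end{equation}
By the definition of $L'$, it satisfies
\begin{equation}
\rho(\sigma>s)=[L'-K_-(x_H,s)]_+\le K_+(z,s)\qquad\text{for all }s\text{ and all }z\in I.
\label{eq:rhoup}
\end{equation}
To each $\sigma$ we assign the curve defined by
\begin{equation}
P_\sigma(x_H)=\lambda_\sigma(x_H),\qquad P_\sigma'(x)=\max\{\sigma,m'(x)\}.
\end{equation}
It is SCC and satisfies Eq.~\eqref{eq:cond}. The derivative of $P_\sigma-m$ is $[D_\sigma']_+$, and $D_\sigma$ is concave, so
\begin{equation}
P_\sigma(x)-m(x)=\max_{x_H\le z\le x}D_\sigma(z).
\label{eq:dev}
\end{equation}
We check the four conditions of Eq.~\eqref{eq:adm} at given $x$ and $d\ge0$.
\begin{enumerate}
\item The slope never falls below $m'$, so the bound $T_s^-$ holds.
\item The slope exceeds $s=m'(x)+d$ only if $\sigma>s$. By Eq.~\eqref{eq:rhoup}, this has mass at most $T_s^+(x,d)$.
\item If $P_\sigma(x)-m(x)<-d$, then $D_\sigma(x_H)<-d$. By Eq.~\eqref{eq:rho}, this has mass at most $T_p^-(x_H,d)\le T_p^-(x,d)$.
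\item The right side of Eq.~\eqref{eq:dev} increases continuously and strictly with $\sigma$, and takes all real values. Let it equal $d$ at $\sigma=s$, with the maximum attained at $z\le x$. The deviation exceeds $d$ only if $\sigma>s$. By Eq.~\eqref{eq:rhoup}, this has mass at most $T_p^+(z,d)\le T_p^+(x,d)$.
\end{enumerate}
The ensemble is admissible and has $L\ge L'$. Together with Result 2(a), this gives $L=L'=L_+$.

\textbf{Lower limit.} If a margin is negative, the ensemble consisting of $m$ alone has $L=0$. Otherwise take $0<\zeta<s_L\Delta$ and set $\gamma=\gamma_2+\zeta$.

First place the mass $\beta_1=T_p^-(x_H,\gamma_1+\zeta)$ on the curve $m-\gamma_1-\zeta$. This curve violates the first inequality in Eq.~\eqref{eq:cond}. It enters only the bound $T_p^-$, which holds by Eq.~\eqref{eq:grow}.

Next distribute the mass $\beta_2=\min\{1-\beta_1,B(\gamma)\}$ over $t\in[0,\gamma]$, in such a way that $t>d$ has mass $\min\{\beta_2,T_p^+(x_H,d)\}$ for $0\le d<\gamma$. To each $t$ we assign the curve $m+t$, with a transition at $x_H$ such that
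\begin{equation}
P'(x_H)=m'(x_H)-(\gamma-t)/\Delta .
\end{equation}
This slope is at least $s_L-\zeta/\Delta>0$, and each of these curves satisfies Eq.~\eqref{eq:fail}. The bound $T_p^+$ holds by Eq.~\eqref{eq:grow}. The slope differs from $m'$ only at $x_H$, where the deficit exceeds $e\ge0$ if $t<d\equiv\gamma-e\Delta$. For $d>0$ this has mass
\begin{equation}
\big[\beta_2-T_p^+(x_H,d)\big]_+\le T_s^-(x_H,e),
\end{equation}
by the definition of $B$. For $d\le0$ the mass is zero.

The ensemble is thus admissible, with $L=1-\beta_1-\beta_2$. This tends to $L_-$ as $\zeta\to0$, because the tails and $B$ are continuous. Mixtures of admissible ensembles are admissible and supply all intermediate values. This proves Result 2(b).

\textbf{Pressure information alone.} Now let $T_s^\pm\equiv1$ and drop Eq.~\eqref{eq:grow}. Set $M(x)=[m(x)-p_L]/(x-x_L)$, and let $x_*$ minimize $M$ on $I$. The sets $\{M\le s\}=\{D_s\ge0\}$ are intervals, so $M$ is nonincreasing on $[x_H,x_*]$. Let $\tilde m$ follow the line $\lambda_{M(x_*)}$ from $x_L$ to $x_*$, and follow $m$ afterwards. This line lies below $m$ on $I$ and meets it at $x_*$. Hence $\tilde m$ is convex and $\tilde m\le m$ on $I$.

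We use the curves $P_\sigma=\max\{\lambda_\sigma,\tilde m\}$, which are SCC and satisfy Eq.~\eqref{eq:cond} for $\sigma\ge s_L$. We give them total mass $L_+$, with
\begin{equation}
\rho(\sigma\le s)=\min\Big\{L_+,\ \inf_{x_H\le y\le x_*}K_-(y,s)\Big\}.
\end{equation}
This defines a measure, since an infimum of nondecreasing right-continuous functions has the same two properties.

The event $P_\sigma(x)-m(x)<-d$ requires $x<x_*$ and $D_\sigma(x)<-d$, so its mass is at most $T_p^-(x,d)$. The event $P_\sigma(x)-m(x)>d$ requires $\sigma>s$, where $D_s(x)=d$. Its mass is at most $T_p^+(x,d)$ provided that
\begin{equation}
L_+\le K_-(y,s)+K_+(x,s)\qquad\text{for all }y\in[x_H,x_*].
\end{equation}
For $y\le x$ this follows from Eq.~\eqref{eq:Lplus}. For $x<y\le x_*$ we have $M(y)\le M(x)\le s$, so $K_-(y,s)=K_-(x,s)$ and the previous case applies. This proves Result 2(c).

\subsection{Marginalization over $X$ and $\mu_H$}
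\label{sec:marg}

Scale averaging and scale marginalization both replace $L$ by an average $\bar L=\int w\,L$, with a nonnegative weight $w(X,\mu_H)$. Result 2 then gives
\begin{equation}
\bar L_-\equiv\int w\,L_-\;\le\;\bar L\;\le\;\int w\,L_+\equiv\bar L_+ .
\label{eq:avg}
\end{equation}
At fixed $\mu_H$, the ensembles at different $X$ can be chosen separately. The limits therefore remain optimal if the hypotheses of Result 2(b) hold for each $X$.

The dependence on $\mu_H$ has a definite sign. By Eq.~\eqref{eq:chain}, an SCC curve that can be matched at one chemical potential can also be matched at all larger ones. For a given SCC ensemble, averaging over $\mu_H$ thus only raises the probability of a match above its value at the lowest $\mu_H$. Equation~\eqref{eq:Lplus} needs no such average. It uses the whole interval, and the error estimates themselves select the most constraining points $y$ and $z$.

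The limits also carry over to the inference. Let $\pi$ be any distribution of NS EoSs whose end points have $\mu_L<\mu_H$, for example an astrophysical posterior. After the QCD input is imposed, a set $E$ of EoSs has probability
\begin{equation}
\frac{\int_E\bar L\,d\pi}{\int_E\bar L\,d\pi+\int_{E^c}\bar L\,d\pi}\;\le\;
\frac{\int_E\bar L_+\,d\pi}{\int_E\bar L_+\,d\pi+\int_{E^c}\bar L_-\,d\pi}.
\label{eq:post}
\end{equation}
This is the standard bound for an interval of measures~\cite{DH}. It holds because the left side increases with the integral over $E$ and decreases with that over the complement $E^c$. It need not be optimal, since the extremal ensemble depends on the low-density point.

\subsection{Likelihood at N$^3$LO}

We now insert the error bands of Sec.~\ref{sec:running}. Define
\begin{equation}
\hat\gamma_i=\frac{\gamma_i}{p_{\rm free}(x_H)},\qquad
\eta=\Delta\,\frac{\omega'(x_H)}{\omega(x_H)}=2(1-b)\Big(1-\frac{\mu_L^2}{\mu_H^2}\Big).
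\end{equation}
We take $0<\eta<1$, $\gamma_1\ge0$, and $s_L\le m'(x_H)$, as holds for all entries of Table~\ref{tab:L}. Equation~\eqref{eq:frozen} is itself a quantile ensemble. Extending $T$ by $T(-r)=1-T(r)$, we obtain from Eq.~\eqref{eq:LQ}
\begin{equation}
L_Q=\Big[1-T(\hat\gamma_1)-T\Big(\frac{\hat\gamma_2}{1-\eta}\Big)\Big]_+ .
\label{eq:LQN3LO}
\end{equation}
Neglecting the density error amounts to setting $\eta=0$. This overestimates the MHO width of the boundary at $\gamma_2=0$ by the factor $1/(1-\eta)$. At $\mu_L=2$~GeV, the factor is $1.5$ for $X=1$ and $2.0$ for $X=2$.

The exact range is
\begin{equation}
[L_-,L_+]=\begin{cases}
\big[\,[1-T(\hat\gamma_1)-\hat B]_+\,,\;1\,\big], & \gamma_2\ge0,\\
\big[\,0,\;\hat B\,\big], & \gamma_2<0,
\end{cases}
\qquad
\hat B=\min_{0\le r\le|\hat\gamma_2|}\Big[T(r)+T\Big(\frac{|\hat\gamma_2|-r}{\eta}\Big)\Big].
\label{eq:rangeN3LO}
\end{equation}
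The first line follows from Eq.~\eqref{eq:Lminus} and from the fact that $m$ itself satisfies Eq.~\eqref{eq:cond}.

For the second line, we may set $y=x_H$ in Eq.~\eqref{eq:Lplus} because $L'=L_+$. Only slopes with $m'(x_H)\le s<M(x_H)$ matter, since otherwise $K_+=1$ or $K_-=1$. For these slopes put $r'=[s-m'(x_H)]/\omega'(x_H)\ge0$. The curve $m+r'\omega$ is convex by Eq.~\eqref{eq:omega}, and it starts above $\lambda_s$ with slope $s$. Hence $D_s(z)\le r'\omega(z)$ and $s-m'(z)\le r'\omega'(z)$ on $I$. It follows that $\inf_zK_+(z,s)=T(r')$, attained at $z=x_H$. Since $K_-(x_H,s)=T(|\hat\gamma_2|-\eta r')$, we obtain $L_+=\hat B$.

\begin{table}[h]
\caption{The N$^3$LO likelihood $L_Q$ and its exact range at $n_L=1.6~{\rm fm^{-3}}$ (ten times saturation density), $\epsilon_L=2.6~{\rm GeV/fm^3}$, and $\mu_H=2.6$~GeV. The column $r$ gives the minimizer in Eq.~\eqref{eq:rangeN3LO}.}
\label{tab:L}
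\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$p_L$ (GeV/fm$^3$) & $X$ & $\hat\gamma_1$ & $\hat\gamma_2$ & $\eta$ & $r$ & $L_-$ & $L_Q$ & $L_+$\\ \hline
0.2 & 1 & 0.205 & $0.236$ & 0.470 & 0.147 & 0.92 & 0.98 & 1\\
    & 2 & 0.338 & $0.167$ & 0.669 & 0.094 & 0.94 & 0.997 & 1\\
0.6 & 1 & 0.238 & $0.119$ & 0.351 & 0.079 & 0.82 & 0.96 & 1\\
    & 2 & 0.371 & $0.034$ & 0.500 & 0.014 & 0.51 & 0.94 & 1\\
1.0 & 1 & 0.256 & $-0.023$ & 0.216 & 0.001 & 0 & 0.33 & 0.57\\
    & 2 & 0.389 & $-0.126$ & 0.307 & 0.086 & 0 & 0.008 & 0.055\\
1.4 & 1 & 0.263 & $-0.190$ & 0.065 & 0.164 & 0 & 0.008 & 0.033\\
    & 2 & 0.396 & $-0.314$ & 0.092 & 0.26 & 0 & 0.001 & 0.005
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:L} follows a line of fixed $\epsilon_L$ across the upper edge of the allowed region. For $X=1$, the N$^3$LO term moves this edge from $p_L=0.71$ to $0.94~{\rm GeV/fm^3}$ at unchanged coupling.

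To include the scale uncertainty, we place the prior weights $(\tfrac16,\tfrac23,\tfrac16)$ on $X=(\tfrac12,1,2)$. This is the Simpson discretization of the log-uniform prior. Multiplying by the evidence $Z$ and normalizing gives $w=(0.009,0.609,0.381)$. At $X=\tfrac12$ the central pressure is negative and $b>1$, so there we use only $0\le L\le1$. Equation~\eqref{eq:avg} then yields
\begin{equation}
\begin{array}{c|cccc}
p_L\ ({\rm GeV/fm^3}) & 0.2 & 0.6 & 1.0 & 1.4\\ \hline
\text{all correlations} & \ \bar L\ge0.92\ & \ \bar L\ge0.69\ & \ \bar L\le0.38\ & \ \bar L\le0.031\ \\
\text{quantile ensembles} & 0.98 & 0.95 & 0.20 & 0.01
\end{array}
\label{eq:final}
\end{equation}
where the last row is accurate to about $0.01$.

\section{Discussion and conclusions}

We have determined how the pQCD likelihood depends on the unknown correlations of the truncation errors. If the pressure posterior is taken literally, thermodynamics fixes the conditional mean of the density. The quantile ensemble is then the unique choice that adds no further density uncertainty, and Eq.~\eqref{eq:stab} bounds the effect of any other choice. If only the error bands are trusted, the likelihood lies between $L_-$ and $L_+$. Under Eq.~\eqref{eq:grow}, no argument based on those bands and the SCC conditions can narrow this interval.

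These results both strengthen and qualify the insensitivity reported in Ref.~\cite{GKKM}. In our N$^3$LO example, the stiffest point of Eq.~\eqref{eq:final} is suppressed relative to the softest by a factor of about 30 or more, whatever the correlations. Near the edge of the allowed region the error bands do not determine the likelihood, which at fixed scale can vary by about $0.5$. Agreement between models in that region reflects assumptions that they share beyond the bands.

The analysis has three limitations. First, the error bands are an input, and we have not shown that they cover the true QCD pressure. Second, our numbers use the geometric model and a three-point scale prior, and they omit pairing and quark masses. They will differ from numbers based on the $abc$ model used in Refs.~\cite{GKKM,N3LO}, although the general results apply to that model under the same hypotheses. Third, the extremal ensembles contain segments with $c_s=1$ or a transition at $\mu_H$. Information on the sound speed in the perturbative regime could narrow the range, while leaving the bounds valid.

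We have not repeated the astrophysical inference. Equation~\eqref{eq:post} reduces that step to weighting an existing EoS sample by $\bar L_+$ and by $\bar L_-$. The resulting credible statements would hold for all admissible correlation models at once.

\appendix

\section{Integrals of the geometric model}

Given $\delta_0,\dots,\delta_3$, the posterior of the model parameters is proportional to
\begin{equation}
(1-q)\,q^{-6}\;\nu\,c^{-\nu-1}\;\mathbf 1[c\ge c_*(q)],\qquad \nu=4.1,\qquad c_*(q)=\max_{0\le j\le3}\frac{|\delta_j|}{q^j}.
\end{equation}
If $|\delta_j|\le q_*^j$, then $c_*(q)=\max\{1,(q_*/q)^3\}$. Integrating over $c$ and splitting the $q$ integral at $q_*$ gives
\begin{equation}
Z=\int_0^1\!dq\,(1-q)\,q^{-6}c_*^{-\nu}
=\Big(\frac15+\frac1{3\nu-5}\Big)q_*^{-5}-\Big(\frac14+\frac1{3\nu-4}\Big)q_*^{-4}+\frac1{20},
\end{equation}
which is Eq.~\eqref{eq:Z}.

At fixed parameters, $\Pr[\delta_4>r]=\tfrac12[1-r/(cq^4)]_+$ for $r\ge0$. The function $c_*(q)\,q^4$ is increasing. It equals $r$ at $q_r=r/q_*^3$ if $r\le q_*^4$, and at $q_r=r^{1/4}$ if $q_*^4\le r\le1$. The $c$ integral starts at $r/q^4$ for $q<q_r$, and at $c_*$ for $q>q_r$. Hence
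\begin{equation}
2Z\,T(r)=\frac{r^{-\nu}}{\nu+1}\int_0^{q_r}\!dq\,(1-q)\,q^{4\nu-6}
+\int_{q_r}^1\!dq\,(1-q)\,q^{-6}c_*^{-\nu}\Big(1-\frac{\nu}{\nu+1}\,\frac{r}{c_*q^4}\Big).
\end{equation}
On each side of $q_*$ the integrands are sums of powers of $q$, and integrating them gives Eq.~\eqref{eq:T}. As a check, the two branches agree at $r=q_*^4$, and $T(0)=\tfrac12$.

\end{document}
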